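\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal{B}}
\newcommand\G{\mathcal{G}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Ss{\mathcal{S}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title{Algebraic $K$-theory of free quantum groups and amalgamated splittings of their Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hopf algebras of the free orthogonal, free unitary and quantum permutation groups are amalgamated products over regular coherent subalgebras, much as the group of a Haken $3$-manifold splits along a surface. From this we compute their algebraic $K$-theory in all degrees, with coefficients in any noetherian algebra of finite global dimension. In particular all finitely generated projective modules over $A_o(F)$ and $A_u(F)$ are stably free, and the Whitehead groups of these algebras vanish. The splitting can be transported along tensor equivalences, which gives the $K$-theory of the bi-Galois objects linking the algebras $A_o(F)$. It also passes to the von Neumann algebras.
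\end{abstract}

\maketitle

\section{Introduction}

Let $u=(u_{ij})$ be an $n\times n$ matrix with noncommuting entries. One can ask that $u$ be orthogonal, that $u$ and $u^t$ be unitary, or that every row and column of $u$ be a partition of unity. The complex algebras that are universal for these requirements are Wang's Hopf algebras $A_o(n)$, $A_u(n)$ and $A_s(n)$ \cite{wa95,wa98}, and the first two have deformations $A_o(F)$ and $A_u(F)$ indexed by matrices \cite{vdw,ba96,ba97}. They are regarded as the group algebras of the free discrete quantum groups. Two kinds of homological information about them are available.
\begin{enumerate}
\item They are smooth of dimension $3$. Collins, H\"artel and Thom \cite{cht} showed this for $A_o(n)$. Bichon \cite{bi13} extended it, with Poincar\'e duality, to the Hopf algebra $\B(E)$ of any non-degenerate bilinear form, by transporting a resolution of the counit from $\mathcal O(\SL_q(2))$. The other two families are treated in \cite{bfg,bfgkt}.
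\item The topological $K$-theory of their $C^*$-completions was found by Voigt and by Vergnioux and Voigt \cite{vo11,vv,vo17}, through the Baum-Connes conjecture.
\end{enumerate}
The algebraic counterpart of (2) is the $K$-theory of the Hopf algebras themselves. For group algebras this is the subject of the Farrell-Jones conjecture \cite{lr}, which predicts, for a torsion-free group, that finitely generated projective modules are stably free and that invertible matrices are stably trivial. As far as we know, even $K_0$ has not been computed for any non-noetherian member of the three families. The known tools do not reach it. A resolution of the counit says nothing about an arbitrary projective module, and Quillen's theorem on filtered rings \cite{qu} needs a noetherian hypothesis. Moreover, as is stressed in the conclusion of \cite{bi13}, a tensor equivalence is not expected to identify invariants of this kind.

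In this paper we determine the whole algebraic $K$-theory. For any noetherian algebra $R$ of finite global dimension and any $j\in\Z$, we prove that
\begin{equation*}\tag{$\star$}
\begin{aligned}
K_j(R\otimes A_o(F))&\simeq K_j(R)\oplus K_{j-1}(R) && (n\geq 3),\\
K_j(R\otimes A_u(F))&\simeq K_j(R)\oplus K_{j-1}(R)^2 && (n\geq 2),\\
K_j(R\otimes A_s(n))&\simeq K_j(R)^{n^2-2n+2}\oplus K_{j-1}(R) && (n\geq 4).
\end{aligned}
\end{equation*}
The multiplicities are the ranks of the topological $K$-groups in (2). Thus $(\star)$ is the analogue of the Farrell-Jones formula for these quantum groups.

Our starting point is that, by (1), these algebras resemble group algebras of aspherical $3$-manifolds. Waldhausen \cite{wal} handled the $K$-theory of Haken manifolds by cutting them along surfaces. We show that free quantum groups can be cut in the same way. The argument has three steps.
\begin{enumerate}
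\item We divide the rows of $u$ into two sets $I$ and $J$, and we put $p=u^*1_Iu$. The Hopf algebra is then an amalgamated product $A_I*_XA_J$, where $A_I$ and $A_J$ are generated by the two sets of rows and $X$, which plays the role of the surface, is generated by the entries of $p$ (together with a conjugate projection in the unitary case).
\item We cut $A_I$, $A_J$ and $X$ a second time, along the columns. The pieces are now free algebras, path algebras and algebras generated by idempotents. This gives the $K$-theory of the three algebras and shows that $X$ is regular coherent.
\item We prove that $A_I$ and $A_J$ are faithfully flat over $X$. This is where the Hopf structure enters, through the classification of the simple comodules and the positivity of the Haar state.
\end{enumerate}
The Mayer-Vietoris theorem of Waldhausen, in the form given by Burklund and Levy \cite{bl}, then yields $(\star)$.

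The first consequence of $(\star)$ is the stable form of Serre's problem: finitely generated projective modules over $A_o(F)$ and $A_u(F)$ are stably free. The second is that, modulo elementary matrices and scalars, the only invertible matrices over these algebras are the products of powers of the fundamental ones. A third consequence of the splitting concerns the bi-Galois objects $\B(E,E')$ used in \cite{bi13}. In the compact case we find that $K_0(\B(E,E'))=\Z/(m-n)\Z$, where $m,n\geq3$ are the sizes of the two matrices. Finally, the splitting is free for the Haar state, so that the von Neumann algebras of the three families are amalgamated free products.

The pieces of our splitting have appeared elsewhere. The algebras $A_I$ are the universal row algebras considered by Banica, Skalski and So{\l}tan \cite{bss}. The algebras $X$ are closely related to deformed preprojective algebras \cite{cbh}, and in the permutation case they are the algebras of \cite{krs}. In the orthogonal case, the idea that an invariant subspace of the defining form gives rise to a Podle\'s sphere is suggested by the work of De Commer and Yamashita \cite{dy}.

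Here is the plan. Section 2 collects the results that we quote. Section 3 computes the $K$-theory of the pieces, and Section 4 gives the flatness criterion. The splitting is constructed in Section 5. Section 6 contains the proof of $(\star)$ and the other applications, and Section 7 lists what we have not been able to do.

\section{Preliminaries}

\subsection{Notations and conventions}
Algebras are unital and defined over $\C$. The words noetherian, coherent and finite global dimension always refer to both sides. If $x$ is a matrix over a $*$-algebra, then $\bar x=(x_{ij}^*)$ and $x^*=\bar x^t$. Comodules are right comodules. We refer to \cite{nt} for compact Hopf $*$-algebras, which are cosemisimple and have a faithful Haar state $h$.

The groups $K_j$, $j\in\Z$, are the homotopy groups of the non-connective $K$-theory spectrum \cite{wei}. We write $[p]\in K_0$ for the class of an idempotent matrix and $[u]\in K_1$ for that of an invertible one. A \emph{coefficient algebra} is a noetherian algebra $R$ of finite global dimension. If $R$ is one, so are $R[t]$ and $R[t,t^{-1}]$. Moreover $K_j(R[t])=K_j(R)$ for all $j$, and $K_j(R)=0$ for $j<0$.

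\subsection{Amalgamated products}\label{amalg}
We say that a ring map $X\to B$ is \emph{admissible} if it is injective and $B/X$ is projective as a left and as a right $X$-module. Such a map is faithfully flat on both sides, and an admissible algebra map remains admissible after tensoring with an algebra.

Let $X\to B_1$ and $X\to B_2$ be admissible, and let $B=B_1*_XB_2$ be the pushout. The following facts are classical \cite{co,di}. The rings $X$, $B_1$, $B_2$ embed in $B$, and $B$ is flat over each of them. For every right $B$-module $M$ there is an exact sequence
\begin{equation}\label{mvmod}
0\to M\otimes_XB\longrightarrow (M\otimes_{B_1}B)\oplus(M\otimes_{B_2}B)\longrightarrow M\to0,
\end{equation}
and similarly for left modules. If $B_i=X\oplus B_i^\circ$ as $X$-bimodules, then $B$ is the direct sum of $X$ and of the alternating products $B_{i_1}^\circ\otimes_X\cdots\otimes_XB_{i_r}^\circ$.

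We need two deeper results about this situation.

\begin{theorem}[Waldhausen \cite{wal}, Burklund-Levy {\cite[Section 4]{bl}}]\label{wbl}
If $X$ is coherent of finite global dimension, then connective $K$-theory sends the square formed by $X$, $B_1$, $B_2$, $B$ to a homotopy pushout of spectra.
\end{theorem}

Waldhausen assumed that $X$ has suitable bimodule complements in $B_1$ and $B_2$. Burklund and Levy showed that faithful flatness is enough.

\begin{theorem}[{\AA}berg \cite{ab}]\label{aberg}
If $X$ is noetherian and $B_1$, $B_2$ are coherent, then $B$ is coherent.
\end{theorem}

\subsection{The Hopf algebras $A_o(F)$, $A_u(F)$ and $A_s(n)$}\label{three}
From Section 5 on, $A$ is one of the following compact Hopf $*$-algebras. Each is generated by the entries of a unitary $n\times n$ matrix $u$, with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. In each case we also fix a partition $\{1,\ldots,n\}=I\sqcup J$ into non-empty sets.
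\begin{enumerate}
\item[(o)] $A=A_o(F)$, where $n\geq3$, $F\in\GL_n(\C)$ and $F\bar F=\pm1$. The additional relation is $u=F\bar uF^{-1}$. Up to isomorphism of $A$, the matrix $F$ is a direct sum of blocks of size $1$ and of antidiagonal blocks of size $2$ \cite[Section 5]{bdv}. We take $F$ of this form and choose the partition so that $F=F_I\oplus F_J$.
\item[(u)] $A=A_u(F)$, where $n\geq2$ and $F\in\GL_n(\C)$. The additional relation is that $F\bar uF^{-1}$ is unitary. Up to isomorphism we may assume that $F^*F$ is diagonal. The partition is arbitrary.
\item[(s)] $A=A_s(n)$, where $n\geq4$. The $u_{ij}$ are self-adjoint idempotents, and those in a given row or column are orthogonal with sum $1$. We take $|I|,|J|\geq2$.
\end{enumerate}
In cases (o) and (u) we put $Q=(F^*F)^{-1}=\diag(q_1,\ldots,q_n)$. The matrix $u'=Q^{-1/2}\bar uQ^{1/2}$ is unitary.

Let $V$ be the comodule with basis $(e_k)$ and coaction $e_k\mapsto\sum_re_r\otimes u_{rk}$, and let $\bar V$ be the one with basis $(\bar e_k)$ and coaction $\bar e_k\mapsto\sum_r\bar e_r\otimes u_{rk}^*$. They are unitary for the orthonormal bases $(e_k)$ and $(q_k^{1/2}\bar e_k)$. A word $w$ in the letters $V,\bar V$ (in the single letter $V$ in case (s)) determines a tensor product $V^{\otimes w}$. The following colinear maps between such products are called \emph{cups}, and their adjoints are called \emph{caps}.
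\begin{itemize}
\item In cases (o) and (u), a cup inserts $\sum q_k\bar e_k\otimes e_k$ or $\sum e_k\otimes\bar e_k$. A cap applies $\sum\bar e_k^*\otimes e_k^*$ or $\sum q_k^{-1}e_k^*\otimes\bar e_k^*$ to two consecutive factors.
\item In case (s), a cup inserts $\sum e_k$ or applies $e_k\mapsto e_k\otimes e_k$ to one factor. A cap applies $\sum e_k^*$ to one factor or $e_k\otimes e_l\mapsto\delta_{kl}e_k$ to two consecutive factors.
\end{itemize}
Let $V_w\subset V^{\otimes w}$ be the intersection of the kernels of the caps. It is isomorphic to the quotient of $V^{\otimes w}$ by the images of the cups.

\begin{theorem}[Banica \cite{ba96,ba97,ba99}]\label{banica}
In cases {\rm(u)} and {\rm(s)}, the comodules $V_w$ are simple and pairwise non-isomorphic. In case {\rm(o)} the same holds for the words $w=(\bar VV)^j$, $j\geq0$.
\end{theorem}

\section{$K$-free algebras}

The algebras that occur in our splitting have the simplest possible $K$-theory. This section makes that precise and proves it.

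\begin{definition}
An algebra $B$ is \emph{stably regular} if $R\otimes B$ is coherent of finite global dimension for every coefficient algebra $R$. It is \emph{$K$-free} if $K_0(B)$ is free abelian of finite rank and the external product
$$K_j(R)\otimes_\Z K_0(B)\longrightarrow K_j(R\otimes B)$$
is bijective for every coefficient algebra $R$ and every $j\in\Z$.
\end{definition}

Both properties are Morita invariant.

\begin{proposition}\label{mv}
Let $i_1:X\to B_1$ and $i_2:X\to B_2$ be admissible algebra maps, with $X$ stably regular, and let $B=B_1*_XB_2$.
\begin{enumerate}
\item For every coefficient algebra $R$ there is a long exact sequence, indexed by $j\in\Z$,
$$\cdots\to K_j(R\otimes X)\to K_j(R\otimes B_1)\oplus K_j(R\otimes B_2)\to K_j(R\otimes B)\overset{\partial}\to K_{j-1}(R\otimes X)\to\cdots$$
\item Assume that $X$, $B_1$, $B_2$ are $K$-free and that $\kappa=(i_{1*},-i_{2*}):K_0(X)\to K_0(B_1)\oplus K_0(B_2)$ has torsion-free cokernel. Then $K_0(B)=\Coker\kappa$. If $z_1,\ldots,z_r\in K_1(B)$ are such that the $\partial z_s$ form a basis of $\Ker\kappa$, then external products give an isomorphism
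$$\big(K_j(R)\otimes_\Z K_0(B)\big)\oplus\bigoplus_{s=1}^rK_{j-1}(R)\cdot z_s\simeq K_j(R\otimes B).$$
In particular $B$ is $K$-free if $\kappa$ is split injective.
\item If $X$ is a finite product of copies of $\C$ and $\C[y]$, and $B_1$, $B_2$ are stably regular, then $B$ is stably regular.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Phi(R)$ be the total cofibre of the square of non-connective $K$-theory spectra of $R\otimes X$, $R\otimes B_1$, $R\otimes B_2$, $R\otimes B$. Theorem \ref{wbl} gives $\pi_j\Phi(R)=0$ for $j\geq2$ and all $R$. By the fundamental theorem of $K$-theory, $\pi_j\Phi(R)$ is a direct summand of $\pi_{j+1}\Phi(R[t,t^{-1}])$. Descending induction on $j$ shows that $\Phi(R)$ is contractible.

(2) The first map in the exact sequence is ${\rm id}_{K_j(R)}\otimes\kappa$, and $\kappa$ is the direct sum of an isomorphism and a zero map. We get exact sequences
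$$0\to K_j(R)\otimes_\Z\Coker\kappa\to K_j(R\otimes B)\to K_{j-1}(R)\otimes_\Z\Ker\kappa\to0.$$
For $R=\C$ and $j=0$ this reads $K_0(B)=\Coker\kappa$. The external product comes from a pairing of spectra that is natural in the second algebra, so it commutes with $\partial$ up to sign. Hence the products with the $z_s$ split the sequence.

(3) Here $R\otimes X$ is noetherian, so $R\otimes B$ is coherent by Theorem \ref{aberg}. Its global dimension is finite by \eqref{mvmod}.
\end{proof}

Isomorphisms of modules define paths in $K$-theory spaces, and this gives the usual description of $\partial$ in degree $1$. Let $P,P'$ be finitely generated projective $X$-modules, and let $\alpha_1:P\otimes_XB_1\to P'\otimes_XB_1$ and $\alpha_2:P'\otimes_XB_2\to P\otimes_XB_2$ be isomorphisms. Then $\alpha_1\alpha_2$ is an automorphism of $P'\otimes_XB$, and
\begin{equation}\label{boundary}
\partial[\alpha_1\alpha_2]=\pm([P]-[P']).
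\end{equation}

For a finite set $L$, let $D_L$ be the algebra generated by idempotents $y_a$, $a\in L$, with no other relation. It has a basis formed by the \emph{reduced} words, those in which consecutive letters are distinct. The next lemma is well known \cite{ge,wal}.

\begin{lemma}\label{basic}
The path algebra of a finite quiver is stably regular and $K$-free, with the vertices as a basis of $K_0$. The algebra $D_L$ is stably regular and $K$-free, with basis $[1]$, $[y_a]$.
\end{lemma}

\begin{proof}
The path algebra of a quiver with at most one arrow is a product of copies of $\C$ and of at most one copy of $\C[y]$ or of the triangular $2\times2$ matrices. The claim is clear for these. A general path algebra is obtained from them by successive amalgamations over the span of the vertices, and $D_L$ is a free product of copies of $\C^2$. Proposition \ref{mv} applies at each step.
\end{proof}

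In particular this covers free algebras. The next two lemmas deal with the algebras over which we will amalgamate.

\begin{lemma}\label{grass}
Let $n\geq2$, $q=(q_1,\ldots,q_n)\in(\C^*)^n$ and $c\in\C$. Let $\G(q,c)$ be the algebra generated by the entries of an $n\times n$ matrix $p$, with relations
$$p^2=p,\qquad\sum_kq_kp_{kk}=c.$$
Then $\G(q,c)$ is stably regular and $K$-free, with basis $[1]$, $[p]$.
\end{lemma}

\begin{proof}
Put $\G=\G(q,c)$. Consider the quiver with vertices $\epsilon_0,\epsilon_1$ and arrows $a_k=\epsilon_0a_k\epsilon_1$, $b_k=\epsilon_1b_k\epsilon_0$, $1\leq k\leq n$. Let $\Lambda$ be the quotient of its path algebra by the relations
$$\sum_kq_ka_kb_k=c\,\epsilon_0,\qquad\sum_kb_ka_k=\epsilon_1.$$
The assignment $p_{kl}\mapsto a_kb_l$ defines a surjective algebra map $\G\to\epsilon_0\Lambda\epsilon_0$. There is also a map $\Lambda\to{\rm End}_\G(\G\oplus p\G^n)$ sending $a_k$ to the $k$-th row and $b_k$ to the $k$-th column of $p$, and the composite of the two is the identity of $\G$. Thus $\G\simeq\epsilon_0\Lambda\epsilon_0$. The second relation shows that $\epsilon_0$ is a full idempotent, so $\G$ is Morita equivalent to $\Lambda$, with $[1]$ and $[p]$ corresponding to $[\epsilon_0]$ and $[\epsilon_1]$.

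Let $T_1$ be the path algebra on the arrows $a_1,b_1$ and $T_2$ the path algebra on the other arrows. Then $\Lambda=T_1*_YT_2$, where $Y=\C[y]\times\C[z]$ and the two maps are given by
$$(y,z)\mapsto(q_1a_1b_1,\ b_1a_1),\qquad(y,z)\mapsto\Big(c\,\epsilon_0-\sum_{k\geq2}q_ka_kb_k,\ \epsilon_1-\sum_{k\geq2}b_ka_k\Big).$$
Up to an affine change of variable, $y$ acts on $\epsilon_0T_i$ by left multiplication by a non-zero combination of paths of length $2$, and this is injective. So $\epsilon_0T_i$ is a non-negatively graded torsion-free $\C[y]$-module. It therefore has a homogeneous basis, which we may take to contain $\epsilon_0$. The same holds for $z$ and on the right. Hence both maps are admissible, and the result follows from Proposition \ref{mv} and Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{sums}
Let $n\geq4$ and $c\in\C$. Let $\Pp(n,c)$ be the algebra generated by idempotents $p_1,\ldots,p_n$ with the relation $\sum_kp_k=c$. Then $\Pp(n,c)$ is stably regular and $K$-free, with basis $[1],[p_1],\ldots,[p_n]$.
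\end{lemma}

\begin{proof}
Write $\{1,\ldots,n\}=L_1\sqcup L_2$ with $|L_i|\geq2$. Then $\Pp(n,c)=D_{L_1}*_{\C[y]}D_{L_2}$, for the maps $y\mapsto\sum_{L_1}p_k$ and $y\mapsto c-\sum_{L_2}p_k$. Filter $D_{L_i}$ by word length. In the associated graded algebra, left multiplication by $\sum_{L_i}p_k$ sends a reduced word $w$ to the sum of the reduced words $p_kw$. These sums are non-empty and involve different words for different $w$, so the multiplication is injective. The graded algebra is thus a free left $\C[y]$-module with a homogeneous basis containing $1$, and such a basis lifts to $D_{L_i}$. The right side is symmetric. Now apply Proposition \ref{mv} and Lemma \ref{basic}.
\end{proof}

The last two lemmas deal with the algebras generated by a set of rows.

\begin{lemma}\label{stiefel}
Let $W_1,W_2$ be finite-dimensional vector spaces. For $i=1,2$ let $r_1^i,\ldots,r_N^i\in W_i\otimes W_i$ be linearly independent, and let $\gamma_1,\ldots,\gamma_N\in\C$. Then the quotient of the tensor algebra $T(W_1\oplus W_2)$ by the relations $r_s^1+r_s^2=\gamma_s$ is $K$-free, with basis $[1]$.
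\end{lemma}

\begin{proof}
The algebra is $T(W_1)*_YT(W_2)$, where $Y=\C\langle y_1,\ldots,y_N\rangle$ and the maps are $y_s\mapsto r_s^1$ and $y_s\mapsto\gamma_s-r_s^2$. If $W\otimes W=U\oplus U'$, then multiplication gives a bijection
$$T(U)\otimes\big(\C\oplus U'\otimes T(W\otimes W)\big)\otimes(\C\oplus W)\longrightarrow T(W).$$
So $T(W)$ is a free left $T(U)$-module with a basis containing $1$, and likewise on the right. Both maps are therefore admissible, and Proposition \ref{mv} applies.
\end{proof}

\begin{lemma}\label{magic}
Let $L$ be a non-empty finite set and $n\geq4$. Let $\Ss(L,n)$ be the algebra generated by idempotents $x_{ak}$, $a\in L$, $1\leq k\leq n$, such that two distinct generators in the same row or column are orthogonal and $\sum_kx_{ak}=1$ for all $a$. Then $\Ss(L,n)$ is $K$-free. Its $K_0$ is presented by the generators $[1]$, $[x_{ak}]$ and the relations $\sum_k[x_{ak}]=[1]$.
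\end{lemma}

\begin{proof}
For a set $C$ of at least two columns, let $T=T_C$ be generated by idempotents $x_s$, $s\in L\times C$, subject only to the orthogonality relations. By the diamond lemma, $T$ has a basis formed by the words in which consecutive letters lie in different rows and in different columns. Let $T^+$ be the span of the non-empty words.

We first show that $T$ is $K$-free with basis $[1]$, $[x_s]$ (for algebras of this type, compare \cite{bz}). The right module $T^+=\bigoplus_sx_sT$ is projective. Its endomorphism algebra $\bigoplus_{s,t}x_sTx_t$ is the path algebra $\Gamma$ of the quiver with an arrow from $s$ to $t$ whenever $s$ and $t$ lie in different rows and columns. The module $\C=T/T^+$ satisfies ${\rm Hom}_T(T^+,\C)=0$, and hence ${\rm RHom}_T(\C,\C)=\C$. The modules $T^+$ and $\C$ generate the perfect complexes over $T$. All this persists after tensoring with $R$. So the perfect complexes over $R\otimes T$ have a semi-orthogonal decomposition into those over $R$ and those over $R\otimes\Gamma$. The claim follows from the additivity theorem, Lemma \ref{basic} and the identity $[\C]=[1]-\sum_s[x_s]$.

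Next we show that the map $D_L\to T$, $y_a\mapsto\sum_{k\in C}x_{ak}$, is admissible. We have $T^+=\bigoplus_ay_aT$, where $y_aT$ is spanned by the words that begin in row $a$. If a word $w$ begins with $x_{bl}$ and $b\neq a$, then $y_aw=\sum_{k\neq l}x_{ak}w$. Since $|C|\geq2$, left multiplication by $y_a$ is an injective map of degree $1$ from $\bigoplus_{b\neq a}y_bT$ to $y_aT$. Let $N_a$ be a graded complement of its image. It contains $y_a$. By induction on the length, $T^+$ is the direct sum of the spaces $y_{a_1}\cdots y_{a_r}N_{a_r}\simeq N_{a_r}$, taken over the non-empty reduced words. In other words
$$T^+\simeq\bigoplus_aD_Ly_a\otimes N_a$$
as left $D_L$-modules. It follows that $D_L\to T$ is injective, with left projective cokernel $\bigoplus_aD_Ly_a\otimes(N_a/\C y_a)$. Reversing words gives the right-hand version.

Finally write $\{1,\ldots,n\}=C_1\sqcup C_2$ with $|C_i|\geq2$, and amalgamate $T_{C_1}$ and $T_{C_2}$ over $D_L$ by the maps $y_a\mapsto\sum_{C_1}x_{ak}$ and $y_a\mapsto1-\sum_{C_2}x_{ak}$. In the amalgam, $x_{ak}=y_ax_{ak}y_a$ for $k\in C_1$ and $x_{ak}=(1-y_a)x_{ak}(1-y_a)$ for $k\in C_2$. So the remaining orthogonality relations hold, and the amalgam is $\Ss(L,n)$. The map $K_0(D_L)\to K_0(T_{C_1})$ is split injective, and Proposition \ref{mv} gives the result.
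\end{proof}

\section{Hopf modules over coideal subalgebras}

Let $A$ be a compact Hopf $*$-algebra and let $X\subset A$ be a $*$-subalgebra with $\Delta(X)\subset X\otimes A$. A \emph{Hopf module} is a right $X$-module $M$ with an $A$-coaction $\rho$ such that $\rho(mx)=\rho(m)\Delta(x)$. If $W$ is a finite-dimensional comodule, then $W\otimes X$, with the diagonal coaction, is a Hopf module. It is a projective object among Hopf modules because $A$ is cosemisimple.

The following result is essentially known, see M\"uller and Schneider \cite{ms} and Chirvasitu \cite{ch}. We include the short proof.

\begin{proposition}\label{hopfmod}
Every Hopf module of countable dimension is a direct sum of direct summands of Hopf modules $W\otimes X$. In particular it is a projective $X$-module.
\end{proposition}

\begin{proof}
Choose an invariant inner product on $W$, and define on $W\otimes X$
$$(w\otimes x\,|\,w'\otimes x')=\langle w,w'\rangle\,x^*x'\in X,\qquad\langle\xi,\eta\rangle=h\big((\xi|\eta)\big).$$
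The second form is an invariant inner product. The isotypic components of $W\otimes X$ are finite-dimensional, since those of $A$ are. Hence for any Hopf submodule $N$ we have a decomposition into subcomodules $W\otimes X=N\oplus N^\perp$.

Let $\xi\in N$ and $\eta\in N^\perp$. Then $h(x^*(\xi|\eta))=\langle\xi x,\eta\rangle=0$ for all $x\in X$. Taking $x=(\xi|\eta)$ gives $(\xi|\eta)=0$, and so $\langle\xi,\eta x\rangle=0$ for all $x$. Thus $N^\perp$ is a Hopf submodule.

A finitely generated Hopf module is a quotient of some $W\otimes X$, hence a direct summand of it, and in particular a projective object. A Hopf module of countable dimension is the union of an increasing sequence of finitely generated ones. It is then isomorphic to the direct sum of the successive quotients.
\end{proof}

The involution exchanges left and right Hopf modules, so the same statement holds on the left.

\section{A splitting of the free quantum groups}

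\subsection{The splitting}

\begin{theorem}\label{split}
Let $A$ be one of the Hopf algebras of Subsection \ref{three}. There are $K$-free algebras $A_I$, $A_J$, $X$, with $X$ stably regular, and admissible maps $X\to A_I$ and $X\to A_J$, such that
$$A\simeq A_I*_XA_J.$$
\end{theorem}

The three algebras are given by explicit presentations.

\begin{definition}\label{pieces}
For $L\in\{I,J\}$, let $A_L$ be the $*$-algebra generated by the entries of a matrix $x_L=(x_{ak})$, $a\in L$, $1\leq k\leq n$, with the following relations.
\begin{enumerate}
\item[(o)] $x_Lx_L^*=1$ and $x_L=F_L\bar x_LF^{-1}$.
\item[(u)] $x_Lx_L^*=1$ and $x_L'x_L'^*=1$, where $x_L'=Q_L^{-1/2}\bar x_LQ^{1/2}$.
\item[(s)] The $x_{ak}$ are self-adjoint and satisfy the relations of $\Ss(L,n)$.
\end{enumerate}
Put $c=\sum_{a\in I}q_a$ and $c'=\sum_{a\in I}q_a^{-1}$ in the first two cases, and let $X$ be the following algebra.
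\begin{enumerate}
\item[(o)] $X=\G(q,c)$, with generating matrix $p$.
\item[(u)] $X=\G(q,c)*\G(q^{-1},c')$, with generating matrices $p$ and $p'$.
\item[(s)] $X=\Pp(n,|I|)$, and $p=\diag(p_1,\ldots,p_n)$.
\end{enumerate}
The maps $X\to A_I$ and $X\to A_J$ are given by $p\mapsto x_I^*x_I$ and $p\mapsto1-x_J^*x_J$, and in case {\rm(u)} by the same formulas with primes.
\end{definition}

Let us check that these maps exist. In all cases $x_Lx_L^*=1$, so $x_L^*x_L$ is idempotent. In cases (o) and (u) we have $\bar x_LQx_L^t=Q_L$. This is the second relation in case (u), and in case (o) it follows by substituting $\bar x_L=F_L^{-1}x_LF$. Taking traces gives $\sum_kq_k(x_L^*x_L)_{kk}=\sum_{a\in L}q_a$. In the same way $x_Lx_L^*=1$ gives $\sum_kq_k^{-1}(x_L'^*x_L')_{kk}=\sum_{a\in L}q_a^{-1}$. In case (s), the matrix $x_L^*x_L$ is diagonal with entries $\sum_ax_{ak}$, and these add up to $|L|$.

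\subsection{Proof of Theorem \ref{split}}

\begin{lemma}\label{pushout}
Sending $x_I$ and $x_J$ to the corresponding rows of $u$ gives an isomorphism $A_I*_XA_J\simeq A$.
\end{lemma}

\begin{proof}
The amalgam is obtained from the free product by imposing $x_I^*x_I+x_J^*x_J=1$, together with the primed relation in case (u). These relations hold in $A$. Conversely, multiplying by $x_I$ on the left and by $x_J^*$ on the right gives $2x_Ix_J^*=x_Ix_J^*$. So $x_Ix_J^*=0$, and the square matrix with rows $x_I$ and $x_J$ is unitary. This settles case (o). In case (u) the same argument applies to the primed matrices. In case (s) the relation says that the columns have sum $1$. For $a\in I$ and $b\in J$, multiplying $\sum_lx_{al}x_{bl}=0$ on the left by $x_{ak}$ gives $x_{ak}x_{bk}=0$, and taking adjoints gives $x_{bk}x_{ak}=0$.
\end{proof}

\begin{lemma}\label{kfree}
The algebras $A_I$, $A_J$, $X$ are $K$-free, and $X$ is stably regular. In cases {\rm(o)} and {\rm(u)}, $K_0(A_L)$ has basis $[1]$, and $K_0(X)$ has basis $[1],[p]$ and $[1],[p],[p']$ respectively.
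\end{lemma}

\begin{proof}
For $X$ use Lemmas \ref{grass} and \ref{sums}, together with Proposition \ref{mv} for the free product in case (u). For $A_L$ in case (s) use Lemma \ref{magic}.

In case (o) we can eliminate $\bar x_L$. Then $A_L$ is the algebra generated by the $x_{ak}$ with the relations $x_LF^tx_L^t=F_L^t$. In case (u) it is generated by the $x_{ak}$ and $x_{ak}^*$ with the relations $x_Lx_L^*=1$ and $\bar x_LQx_L^t=Q_L$. Let $W_1$ and $W_2$ be the spans of the generators with $k\in I$ and $k\in J$ respectively. Since $F$ in case (o) and $Q$ in case (u) are block diagonal, each relation has the form $r^1+r^2=\gamma$ with $0\neq r^i\in W_i\otimes W_i$. Different relations involve different monomials, so Lemma \ref{stiefel} applies.
\end{proof}

It remains to prove admissibility. The formulas
$$x_{ak}\mapsto\sum_rx_{ar}\otimes u_{rk},\qquad p_{kl}\mapsto\sum_{r,s}p_{rs}\otimes u_{rk}^*u_{sl},\qquad p'_{kl}\mapsto\sum_{r,s}p'_{rs}\otimes u_{rk}'^*u'_{sl}$$
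respect the defining relations, because $u$ and $u'$ are unitary (and because $u$ satisfies the additional relations in cases (o) and (s)). They make $A_I$, $A_J$ and $X$ into $A$-comodule algebras, and the maps $X\to A_L\to A$ are colinear. The composite $\pi:X\to A$ does not depend on $L$. It sends $p$ to $u^*1_Iu$ and $p'$ to $u'^*1_Iu'$.

\begin{lemma}\label{inj}
The map $\pi:X\to A$ is injective.
\end{lemma}

\begin{proof}
The generators of $X$ are the images of the following colinear maps, whose sources we call \emph{blocks}:
\begin{align*}
\bar V\otimes V&\to X,&\bar e_k\otimes e_l&\mapsto p_{kl}&&\text{in cases (o) and (u)},\\
V\otimes\bar V&\to X,&e_k\otimes\bar e_l&\mapsto(q_kq_l)^{-1/2}p'_{kl}&&\text{in case (u)},\\
V&\to X,&e_k&\mapsto p_k&&\text{in case (s)}.
\end{align*}
Let $\mathcal W$ be the set of words that are concatenations of blocks. Multiplication gives a colinear map $\mu_w:V^{\otimes w}\to X$ for each $w\in\mathcal W$.

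Filter $X$ by the number of blocks. We claim that $\mu_w$ sends the image of any cup into lower filtration. For a cup inside one block, this is the linear relation among the generators. For a cup across two equal blocks, it is the idempotent relation. There is no cup across two different blocks, since the adjacent letters are then equal. Hence the associated graded comodule of $X$ is a quotient of $\bigoplus_{w\in\mathcal W}V_w$. By cosemisimplicity and Theorem \ref{banica}, $X$ is a direct sum of pairwise non-isomorphic simple comodules $V_w$, $w\in\mathcal W$. It is therefore enough to show that each of these occurs in $\pi(X)$. We do this by showing that the functional $\phi_w=\varepsilon\pi\mu_w$ does not vanish on $V_w\subset V^{\otimes w}$.

Consider first cases (o) and (u). Put $a_k=\bar e_k^*$ and $b_k=e_k^*$, and regard $\phi_w$ as an element of the free algebra on these letters. It is a product of copies of
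$$\phi=\sum_{k\in I}a_kb_k\quad\text{and}\quad\phi'=\sum_{k\in I}q_k^{-1}b_ka_k.$$
If $\phi_w$ vanished on $V_w$, it would be a sum of functionals factoring through caps. It would then lie in the ideal generated by $\sum_ka_kb_k$ and $\sum_kq_k^{-1}b_ka_k$. Choose $i\in I$ and $j\in J$, and invertible operators $D,S$ on a non-zero vector space with $S^{-1}DS=q_jq_i^{-1}D$. Substitute
$$a_i=1,\quad b_i=D,\quad a_j=S,\quad b_j=-S^{-1}D,$$
and send the other letters to $0$. Both generators of the ideal go to $0$, whereas $\phi$ and $\phi'$ go to the invertible operators $D$ and $q_i^{-1}D$. So $\phi_w$ is not in the ideal.

In case (s), put $a_k=e_k^*$. Then $\phi_w$ is a power of $\phi=\sum_{k\in I}a_k$, and the ideal is generated by $\sum_ka_k$ and the squares $a_k^2$. Choose $i\neq i'$ in $I$ and $j\neq j'$ in $J$. Substitute the $2\times2$ matrix units $a_i=-a_j=E_{12}$ and $a_{i'}=-a_{j'}=E_{21}$, and send the other letters to $0$. The ideal goes to $0$, and $\phi$ goes to the invertible matrix $E_{12}+E_{21}$.
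\end{proof}

The theorem now follows. By Lemma \ref{inj}, the maps $X\to A_L$ are injective, and $X$ is identified with a $*$-subalgebra of $A$ such that $\Delta(X)\subset X\otimes A$. The quotient $A_L/X$ is a Hopf module of countable dimension on either side, so it is left and right projective by Proposition \ref{hopfmod}. Thus the maps $X\to A_L$ are admissible. The other assertions are Lemmas \ref{pushout} and \ref{kfree}. \qed

\section{Applications}

\subsection{Algebraic $K$-theory}

\begin{theorem}\label{main}
Let $R$ be a noetherian algebra of finite global dimension and let $j\in\Z$. External products give the following isomorphisms.
\begin{enumerate}
\item For $F\in\GL_n(\C)$ with $F\bar F=\pm1$ and $n\geq3$,
$$K_j(R\otimes A_o(F))\simeq K_j(R)\cdot[1]\oplus K_{j-1}(R)\cdot[u].$$
\item For $F\in\GL_n(\C)$ with $n\geq2$,
$$K_j(R\otimes A_u(F))\simeq K_j(R)\cdot[1]\oplus K_{j-1}(R)\cdot[u]\oplus K_{j-1}(R)\cdot[\bar u].$$
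\item For $n\geq4$,
$$K_j(R\otimes A_s(n))\simeq K_j(R)\cdot[1]\oplus\bigoplus_{1\leq a,k\leq n-1}K_j(R)\cdot[u_{ak}]\oplus K_{j-1}(R)\cdot[u].$$
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{mv} to the splitting of Theorem \ref{split}. We first describe $\kappa$.

In cases (o) and (u), the idempotent $x_L^*x_L$ is equivalent to $x_Lx_L^*=1$, the identity matrix of size $|L|$. So $\kappa:K_0(X)\to\Z^2$ is given by
$$\kappa[1]=(1,-1),\qquad\kappa[p]=\big(|I|,-(n-|J|)\big)=|I|\,(1,-1),$$
and $\kappa[p']=\kappa[p]$ in case (u). The cokernel is free on $[1]$. The kernel has basis $[p]-|I|[1]$, together with $[p']-|I|[1]$ in case (u).

In case (s), Lemmas \ref{sums} and \ref{magic} show that $\Coker\kappa$ is generated by $[1]$ and the $[u_{ak}]$, the relations being that each row and each column adds up to $[1]$. It is free on $[1]$ and the $[u_{ak}]$ with $a,k\leq n-1$. The source of $\kappa$ has rank $n+1$ and its target has rank $2+n(n-1)$, so its kernel has rank
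$$(n+1)-(n^2-n+2)+(n^2-2n+2)=1.$$
This kernel contains the primitive element $[p]-|I|[1]=\sum_k[p_k]-|I|[1]$, which therefore generates it.

Now put $P=pX^n\oplus X^{|J|}$ and $P'=X^n$. Over $A_I$ we have the isomorphism $\alpha_1:P\to P'$, $(\xi,\eta)\mapsto(x_I\xi,\eta)$. Over $A_J$ we have the isomorphism $\alpha_2:P'\to P$, $\xi\mapsto(p\xi,x_J\xi)$. Over $A$ their composite is $u$. By \eqref{boundary},
$$\partial[u]=\pm([p]-|I|[1]).$$
In case (u) we get in the same way $\partial[\bar u]=\partial[u']=\pm([p']-|I|[1])$. The theorem follows from Proposition \ref{mv}(2).
\end{proof}

\subsection{Projective modules and invertible matrices}
Taking for $R$ the field $\C$ or a polynomial algebra, we obtain the following statements.

\begin{corollary}
Let $A$ be one of the Hopf algebras of Theorem \ref{main}.
\begin{enumerate}
\item If $A=A_o(F)$ or $A=A_u(F)$, every finitely generated projective $A$-module is stably free. For $A=A_s(n)$ we have $K_0(A)\simeq\Z^{n^2-2n+2}$.
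\item We have $K_1(A_o(F))\simeq\C^*\times\Z$ and $K_1(A_u(F))\simeq\C^*\times\Z^2$. Every invertible matrix over $A_o(F)$ is, after stabilization, a product of elementary matrices, a scalar matrix and a power of $u$. The same holds over $A_u(F)$ if one also allows a power of $\bar u$.
\item We have $K_j(A)=0$ for $j<0$, and $K_j(A[t_1,\ldots,t_m])=K_j(A)$ for all $j$ and $m$.
\end{enumerate}
\end{corollary}

For a group, the Whitehead group is the quotient of $K_1$ of the group algebra by the scalars and the group elements. Its natural analogue for a Hopf algebra is the quotient of $K_1$ by the scalars and the matrices of finite-dimensional comodules. Assertion (2) says that this quotient is zero for $A_o(F)$ and $A_u(F)$.

Free wreath products can be treated at no further cost. For a Hopf algebra $H$, the algebra $H*_wA_s(n)$ of \cite{bi04} is generated by $A_s(n)$ and $n$ copies of $H$, the $i$-th copy commuting with the $i$-th row of $u$. Let $\widetilde K_j(H)$ be the kernel of $\varepsilon_*:K_j(H)\to K_j(\C)$.

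\begin{corollary}
For $n\geq4$ we have $K_j(H*_wA_s(n))\simeq K_j(\C)^{n^2-2n+2}\oplus K_{j-1}(\C)\oplus\widetilde K_j(H)^{n^2}$.
\end{corollary}

\begin{proof}
As in the operator algebraic work of Fima and Troupel \cite{ft}, the algebra is obtained from $A_s(n)$ by $n$ successive amalgamations with $H\otimes\C^n$ over the span $\C^n$ of a row. The inclusion $\C^n\subset H\otimes\C^n$ has a retraction. So by Proposition \ref{mv}(1), each step adds a summand $\widetilde K_j(H)^n$.
\end{proof}

\subsection{Bi-Galois objects}
The splitting lives in the category of comodules, so it can be transported in the way resolutions are transported in \cite{bi13}.

Let $F_1$ and $F_2$ be matrices as in case (o), of sizes $m,n\geq3$. Put $E=(F_1^t)^{-1}$ and $E'=(F_2^t)^{-1}$, so that $A_o(F_1)=\B(E)$ and $A_o(F_2)=\B(E')$. Assume that $\tr(E^{-1}E^t)=\tr(E'^{-1}E'^t)$. Let $Z=\B(E,E')$ be generated by the entries of an $m\times n$ matrix $v$ with
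$$E'^{-1}v^tEv=1,\qquad vE'^{-1}v^tE=1.$$
By \cite{bi03} (see also \cite[Section 4]{bi13}), the cotensor product with $Z$ is a tensor equivalence $\Theta$ from $\B(E)$-comodules to $\B(E')$-comodules. It sends the fundamental comodule $V_E$ to $V_{E'}$. It also sends the colinear maps $\C\to V_E\otimes V_E\to\C$, with matrices $E^{-1}$ and $E$, to the corresponding maps for $E'$.

\begin{theorem}
For every coefficient algebra $R$ there is a long exact sequence
$$\cdots\to K_j(R)\overset{m-n}\longrightarrow K_j(R)\longrightarrow K_j(R\otimes Z)\longrightarrow K_{j-1}(R)\overset{m-n}\longrightarrow K_{j-1}(R)\to\cdots$$
In particular $K_0(\B(E,E'))\simeq\Z/(m-n)\Z$, generated by $[1]$.
\end{theorem}

\begin{proof}
Consider the splitting of $A=\B(E)$, so that $|I|+|J|=m$. The algebra $A_L$ is generated by $|L|$ copies of $V_E$, with relations $x_LE^{-1}x_L^t=E_L^{-1}$. The algebra $X$ is generated by the entries of $r=Ep$, which are the images of the basis vectors of $V_E\otimes V_E$, with relations
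$$rE^{-1}r=r,\qquad\sum_{k,l}(E^{-1})_{kl}\,r_{kl}=\tr(E_I^{-1}E_I^t).$$
The two maps are $r\mapsto x_I^tE_Ix_I$ and $r\mapsto E-x_J^tE_Jx_J$.

These presentations involve only the scalars in $E_I$ and $E_J$ and the two colinear maps recalled above. Since $\Theta$ preserves tensor products and colimits, we get
$$Z=\Theta(A)=\Theta(A_I)*_{\Theta(X)}\Theta(A_J),$$
where the three algebras have the same presentations, with $E$ replaced by $E'$ and with $E_I$, $E_J$ unchanged. Lemmas \ref{grass} and \ref{stiefel} apply to them. The functor $\Theta$ preserves injections, and it preserves the conclusion of Proposition \ref{hopfmod} on either side. So the maps $\Theta(X)\to\Theta(A_L)$ are admissible.

The idempotent $p$ now has size $n$. Hence $\kappa[1]=(1,-1)$ and $\kappa[p]=(|I|,|J|-n)$, that is, $\kappa([p]-|I|[1])=(0,m-n)$. Cancelling the isomorphism given by $[1]$ in the sequence of Proposition \ref{mv}(1) leaves the sequence of the statement.
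\end{proof}

\subsection{Von Neumann algebras}
Let $A$ be one of the Hopf algebras of Subsection \ref{three}, and let $\mathcal M$ be the von Neumann algebra it generates in the GNS representation of $h$. Let $\mathcal M_I$, $\mathcal M_J$ and $\mathcal N$ be the weak closures of $A_I$, $A_J$ and $X$.

\begin{theorem}
There is an $h$-preserving normal conditional expectation $\mathbb E:\mathcal M\to\mathcal N$, and $\mathcal M$ is the amalgamated free product $\mathcal M_I*_{\mathcal N}\mathcal M_J$ with respect to $\mathbb E$.
\end{theorem}

\begin{proof}
The modular group of $h$ acts by $u\mapsto D_tuD_t$, where $D_t$ is a diagonal unitary matrix (a power of $Q$ up to a scalar, and $1$ in case (s)). It sends $p$ to $D_t^*pD_t$, and similarly for $p'$. So it preserves $X$, and $\mathbb E$ exists by Takesaki's theorem. The isotypic components of $A$ are finite-dimensional and mutually orthogonal. Hence $\mathbb E$ restricts to a colinear projection of $A$ onto $X$.

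Put $A_L^\circ=A_L\cap\Ker\mathbb E$. This is a subcomodule and an $X$-bimodule complement to $X$ in $A_L$. By Theorem \ref{split} and Subsection \ref{amalg}, we have $A=X\oplus A^\circ$, where $A^\circ$ is spanned by the alternating products of elements of $A_I^\circ$ and $A_J^\circ$. The space $A^\circ$ is a subcomodule that does not contain $1$. For $a\in A^\circ$ we have $h(a)1=({\rm id}\otimes h)\Delta(a)\in A^\circ$, and so $h(a)=0$. Since $XA^\circ\subset A^\circ$, it follows that $A^\circ$ is orthogonal to $X$, that is, $\mathbb E(A^\circ)=0$. This is freeness with amalgamation, and it passes to the weak closures.
\end{proof}

\section{Conclusion}

The analogy between free quantum groups and $3$-manifold groups, which was visible in their homological dimension and in Poincar\'e duality, extends to the existence of a hierarchy. Two cuts reduce each of these Hopf algebras to elementary pieces, and this determines its algebraic $K$-theory.

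Several questions are not settled here. Our proof of flatness uses the Haar state, and our first cut needs an orthogonal decomposition of the bilinear form. So we do not obtain the $K$-theory of $\B(E)$ for an arbitrary complex matrix $E$, and we have left aside the noetherian algebras $A_o(F)$ with $n=2$. We also do not know whether the three families consist of coherent algebras. For $A_o(F)$ and $A_u(F)$, coherence together with Theorem \ref{main} would imply that every finitely presented module, and not only the trivial one, has a finite free resolution.

\begin{thebibliography}{99}

\bibitem{ab} H. {\AA}berg, Coherence of amalgamations, J. Algebra 78 (1982), 372--385.

\bibitem{ba96} T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 241--244.

\bibitem{ba97} T. Banica, Le groupe quantique compact libre $U(n)$, Comm. Math. Phys. 190 (1997), 143--172.

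\bibitem{ba99} T. Banica, Symmetries of a generic coaction, Math. Ann. 314 (1999), 763--780.

\bibitem{bss} T. Banica, A. Skalski, P. So{\l}tan, Noncommutative homogeneous spaces: the matrix case, J. Geom. Phys. 62 (2012), 1451--1466.

\bibitem{bfgkt} I. Baraquin, U. Franz, M. Gerhold, A. Kula, M. Tobolski, Free resolutions for free unitary quantum groups and universal cosovereign Hopf algebras, arXiv:2309.07767.

\bibitem{bi03} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, Comm. Algebra 31 (2003), 4831--4851.

\bibitem{bi04} J. Bichon, Free wreath product by the quantum permutation group, Algebr. Represent. Theory 7 (2004), 343--362.

\bibitem{bi13} J. Bichon, Hochschild homology of Hopf algebras and free Yetter-Drinfeld resolutions of the counit, Compos. Math. 149 (2013), 658--678.

\bibitem{bdv} J. Bichon, A. De Rijdt, S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, Comm. Math. Phys. 262 (2006), 703--728.

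\bibitem{bfg} J. Bichon, U. Franz, M. Gerhold, Homological properties of quantum permutation algebras, New York J. Math. 23 (2017), 1671--1695.

\bibitem{bz} A. Bondal, I. Zhdanovskiy, Theory of homotopes with applications to mutually unbiased bases, harmonic analysis on graphs, and perverse sheaves, Russian Math. Surveys 76 (2021), 195--259.

\bibitem{bl} R. Burklund, I. Levy, On the $K$-theory of regular coconnective algebras, Selecta Math. 29 (2023), article 28.

\bibitem{ch} A. Chirvasitu, Relative Fourier transforms and expectations on coideal subalgebras, J. Algebra 516 (2018), 271--297.

\bibitem{co} P. M. Cohn, On the free product of associative rings, Math. Z. 71 (1959), 380--398.

\bibitem{cht} B. Collins, J. H\"artel, A. Thom, Homology of free quantum groups, C. R. Math. Acad. Sci. Paris 347 (2009), 271--276.

\bibitem{cbh} W. Crawley-Boevey, M. P. Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998), 605--635.

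\bibitem{dy} K. De Commer, M. Yamashita, Tannaka-Kre\u{\i}n duality for compact quantum homogeneous spaces II, J. Reine Angew. Math. 708 (2015), 143--171.

\bibitem{di} W. Dicks, Mayer-Vietoris presentations over colimits of rings, Proc. London Math. Soc. 34 (1977), 557--576.

\bibitem{ft} P. Fima, A. Troupel, Operator algebras of free wreath products, Adv. Math. 441 (2024), 109546.

\bibitem{ge} S. M. Gersten, $K$-theory of free rings, Comm. Algebra 1 (1974), 39--64.

\bibitem{krs} S. A. Kruglyak, V. I. Rabanovich, Yu. S. Samo\u{\i}lenko, On sums of projections, Funct. Anal. Appl. 36 (2002), 182--195.

\bibitem{lr} W. L\"uck, H. Reich, The Baum-Connes and the Farrell-Jones conjectures in $K$- and $L$-theory, in: Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem{ms} E. F. M\"uller, H.-J. Schneider, Quantum homogeneous spaces with faithfully flat module structures, Israel J. Math. 111 (1999), 157--190.

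\bibitem{nt} S. Neshveyev, L. Tuset, Compact quantum groups and their representation categories, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{qu} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{vdw} A. Van Daele, S. Wang, Universal quantum groups, Internat. J. Math. 7 (1996), 255--263.

\bibitem{vv} R. Vergnioux, C. Voigt, The $K$-theory of free quantum groups, Math. Ann. 357 (2013), 355--400.

\bibitem{vo11} C. Voigt, The Baum-Connes conjecture for free orthogonal quantum groups, Adv. Math. 227 (2011), 1873--1913.

\bibitem{vo17} C. Voigt, On the structure of quantum automorphism groups, J. Reine Angew. Math. 732 (2017), 255--273.

\bibitem{wal} F. Waldhausen, Algebraic $K$-theory of generalized free products, Ann. of Math. 108 (1978), 135--256.

\bibitem{wa95} S. Wang, Free products of compact quantum groups, Comm. Math. Phys. 167 (1995), 671--692.

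\bibitem{wa98} S. Wang, Quantum symmetry groups of finite spaces, Comm. Math. Phys. 195 (1998), 195--211.

\bibitem{wei} C. Weibel, The $K$-book, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
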